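# Hardy–Sobolev–Maz'ya inequalities of every order on mean convex sets, with universal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filippas, Moschini and Tertikas proved a trace Hardy–Sobolev–Maz'ya inequality for the half Laplacian on weakly mean convex, uniformly Lipschitz domains of finite inradius, with a Sobolev constant depending on the domain. We prove it on every weakly mean convex open set and for every order $0<s\le 1$. The Hardy constant is optimal, and the Sobolev constant is a fraction of the sharp constant of $\mathbb R^n$ that depends only on $s$. We also show that, for $s=1$ and in high dimensions, the half-space does not have the smallest constant among convex sets. This disproves a conjecture of Tertikas and Tintarev.

## 1. Results

Let $\Omega\subsetneq\mathbb R^n$ be open and nonempty, and let $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. We call $\Omega$ *weakly mean convex* if $-\Delta d\ge0$ in $\Omega$ in the sense of distributions. Convex sets have this property. For $C^2$ domains it means that the boundary has nonnegative mean curvature [LLL].

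Throughout, functions are real, $n\ge2$, $0<s\le1$ and $n>2s$. Put $a=1-2s$, $q=\frac{2n}{n-2s}$ and

$$h_s=2^{2s}\frac{\Gamma(\frac{3+2s}4)^2}{\Gamma(\frac{3-2s}4)^2},\qquad k_s=\frac{\Gamma(s+\frac12)^2}{\pi},\qquad \kappa_s=2^{1-2s}\frac{\Gamma(1-s)}{\Gamma(s)}\quad(s<1).$$

The sharp constant in $\|(-\Delta)^{s/2}f\|_2^2\ge S_{n,s}\|f\|_q^2$ on $\mathbb R^n$ is [L]

$$S_{n,s}=(4\pi)^s\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2-s)}\Big(\frac{\Gamma(n/2)}{\Gamma(n)}\Big)^{2s/n}\sim\Big(\frac{\pi e n}2\Big)^s\quad(n\to\infty).\tag{1}$$

We write $-\Delta_\Omega$ for the Dirichlet Laplacian, and $\mathcal D(u)=\int_0^\infty\int_{\mathbb R^n}y^a|\nabla_{x,y}u|^2\,dx\,dy$.

**Theorem 1.** For each $s\in(0,1]$ there is $\gamma_s>0$, depending only on $s$, such that the following hold for every $n$ as above and every weakly mean convex open set $\Omega\subsetneq\mathbb R^n$.

(a) If $s<1$, then for all $u\in C_c^\infty(\Omega\times\mathbb R)$,
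$$\mathcal D(u)\ge\kappa_sh_s\int_\Omega\frac{u(x,0)^2}{d^{2s}}\,dx+\gamma_s\kappa_sS_{n,s}\|u(\cdot,0)\|_q^2 .$$

(b) For all $f\in C_c^\infty(\Omega)$,
$$\langle f,(-\Delta_\Omega)^sf\rangle\ge h_s\int_\Omega\frac{f^2}{d^{2s}}\,dx+\gamma_sS_{n,s}\|f\|_q^2 .$$

(c) If $\Omega$ is convex, then for all $f\in C_c^\infty(\Omega)$,
$$\|(-\Delta)^{s/2}f\|_{L^2(\mathbb R^n)}^2\ge k_s\int_\Omega\frac{f^2}{d^{2s}}\,dx+\gamma_sS_{n,s}\|f\|_q^2 .$$

For $s=\frac12$, part (a) gives, with an **absolute** constant $c>0$,
$$\int_0^\infty\!\!\int_\Omega|\nabla u|^2\,dx\,dy\ge\frac2\pi\int_\Omega\frac{u(x,0)^2}{d}\,dx+c\sqrt n\,\Big(\int_\Omega|u(x,0)|^{\frac{2n}{n-1}}dx\Big)^{\frac{n-1}n}.$$

**Proposition 2.** For each individual $\Omega$ in Theorem 1, the constants $h_s$ and $k_s$ cannot be increased, even if the Sobolev term is dropped. Also, $\gamma_s$ cannot be replaced by a number greater than $1$.

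Let $\sigma(\Omega)$ be the best constant in $\int_\Omega\big(|\nabla f|^2-\frac{f^2}{4d^2}\big)\ge\sigma\|f\|^2_{2n/(n-2)}$.

**Theorem 3.** We have $\sigma(\mathbb R^n_+)/S_{n,1}\to1$ as $n\to\infty$. There are convex polyhedra $P_n\subset\mathbb R^n$ with $\limsup\sigma(P_n)/S_{n,1}<1$. Hence $\sigma(P_n)<\sigma(\mathbb R^n_+)$ for all large $n$.

### Best previously known results

- **Trace and spectral inequalities.** Filippas, Moschini and Tertikas [FMT1] proved the Hardy part of (a) and (b) for $\frac12\le s<1$. They obtained a Sobolev term for $s>\frac12$ in [FMT1] and for $s=\frac12$ in [FMT2]. For this they assume that $\Omega$ is uniformly Lipschitz with finite inradius (bounded in (b)), and their constant depends on $\Omega$. They treat $s<\frac12$ only on the half-space. Nguyen [N] added a bulk Hardy term under the restrictions of [FMT1].
- **The case $s=1$.** The half-space inequality is due to Maz'ya [M]. Weakly mean convex $C^2$ domains of finite inradius were treated in [FMaT], with a constant depending on $\Omega$. Frank and Loss [FL] obtained a constant $c(n)$ for convex sets. On nonconvex sets their theorem, like its recent $L^p$ extension [BKS], uses Davies' mean distance in place of $d$.
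- **Inequality (c).** It appears in [FMT1, FMT2] under the restrictions above. For $s>\frac12$ it follows with a constant $c(n,s)$ from Dyda and Frank [DF]. Its Hardy part is known for all $s$ [BBZ].

### What is new

1. Parts (a) and (b) need no boundary regularity and no bound on the inradius.
2. The Sobolev constant is independent of $\Omega$, and is optimal up to a factor independent of both $\Omega$ and $n$. Independence of $\Omega$ in (a) and (b) is new even for convex sets when $s<1$, and for mean convex sets when $s=1$. In (c) it is new for $s\le\frac12$.
3. The range $0<s<\frac12$ is covered. There, even the Hardy part of (a) and (b) is new.
4. Theorem 3 disproves, in high dimensions, the conjecture of [TT] that the sharp constant for convex sets is that of the half-space. The question is also posed in [BFL] and [FL].

We do not determine the best value of $\gamma_s$.

The proof of Theorem 1 has three steps. We prove an inequality on a planar half-strip with a free end (Sections 4 and 5). We transfer it to $\Omega$ by dynamic programming (Section 6). A truncation argument turns the remainder into a Sobolev term (Section 3). The letters $C_s,c_s$ denote positive constants depending only on $s$.

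## 2. Preliminaries

If $\Omega$ is weakly mean convex, then $\mu=-\Delta d$ is a nonnegative Radon measure on $\Omega$. By mollification,
$$\int_\Omega\nabla d\cdot\nabla g\,dx=\int_\Omega g\,d\mu\qquad\text{for } g\in \mathrm{Lip}_c(\Omega).\tag{2}$$
If $d$ is differentiable at $x\in\Omega$, then $|\nabla d(x)|=1$ and $d(x-\tau\nabla d(x))=d(x)-\tau$ for $0\le\tau\le d(x)$.

For $s<1$ we use three standard facts about the extension problem [CS, ST].

**(E1)** For $f\in C_c^\infty(\mathbb R^n)$, the number $\kappa_s\|(-\Delta)^{s/2}f\|_2^2$ is the infimum of $\mathcal D(u)$ over $u\in C_c^\infty(\mathbb R^{n+1})$ with trace $f$. Moreover,
$$\mathcal D(u)\ge\kappa_sS_{n,s}\|u(\cdot,0)\|_q^2\tag{3}$$
for all continuous, compactly supported $u$ on $\{y\ge0\}$ that are locally Lipschitz in $\{y>0\}$. The constant is sharp.

**(E2)** Let $f\in C_c^\infty(\Omega)$. Every $u\in C_c^\infty(\Omega\times\mathbb R)$ with trace $f$ satisfies $\mathcal D(u)\ge\kappa_s\langle f,(-\Delta_\Omega)^sf\rangle$. There are $u_j\in C_c^\infty(\Omega\times\mathbb R)$ with $u_j(\cdot,0)\to f$ in $L^2$ and $\limsup\mathcal D(u_j)\le\kappa_s\langle f,(-\Delta_\Omega)^sf\rangle$. (For unbounded $\Omega$, use the extension for $-\Delta_\Omega+\delta$ and let $\delta\to0$.) By Fatou's lemma, (a) therefore implies (b) for $s<1$.

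**(E3)** Let $L=(-\partial_t^2)^s$ on $\mathbb R$. Let $P_y(t)$ be the probability density proportional to $(t^2+y^2)^{-s-1/2}$. If $\psi\in L^1((1+|t|)^{-1-2s}dt)$, its *extension* $\Psi(t,y)=(P_y*\psi)(t)$ is smooth and solves $\operatorname{div}(y^a\nabla\Psi)=0$ in $\{y>0\}$. As $y\to0$,
$$\Psi\to\psi,\qquad\Psi_t\to\psi',\qquad -y^a\Psi_y\to\kappa_sL\psi,$$
locally uniformly on open sets where $\psi$ is smooth.

We also use the half-line ground states. For $t>0$,
$$L\big(t_+^{s-1/2}\big)=k_st^{-s-1/2},\qquad L\big(\operatorname{sgn}(t)|t|^{s-1/2}\big)=h_st^{-s-1/2}.\tag{4}$$
For the first formula see [BD]. In the second, the negative half-line adds $\pi^{-1}\Gamma(1+2s)\sin(\pi s)B(s+\frac12,s+\frac12)=k_s\sin\pi s$ to the coefficient, and $h_s=(1+\sin\pi s)k_s$.

## 3. Producing the Sobolev term

In this section $\Omega$ is weakly mean convex. Put
$$H(v)=\int_\Omega d\,|\nabla v|^2dx+\int_\Omega v^2d\mu .$$
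This quantity does not control $\int v^2/d$. The next lemma shows that it does so for a truncation of $v$ that keeps a fixed fraction of the critical norm. The argument is in the spirit of Maz'ya's truncation method [M].

**Lemma 4.** For each $v\in\mathrm{Lip}_c(\Omega)$ there is $g\in\mathrm{Lip}_c(\Omega)$ with
$$\int_\Omega\Big(d|\nabla g|^2+\frac{g^2}d\Big)dx\le317\,H(v),\qquad\|d^{s-1/2}v\|_q\le C_s\|d^{s-1/2}g\|_q .$$

*Proof.* We may assume $v\ge0$ and $H(v)=1$. Let $\nu$ be the finite measure with density $v^2/d$. Define
$$\lambda=\log d+\tfrac2{n-1}\log v,\qquad T_j=\nu\{\lambda>j\},\qquad F_j=\min\{1,(\lambda-j)_+\}\qquad(j\in\mathbb Z).$$
The function $F_j$ is a Lipschitz function of $d^{(n-1)/2}v$ and vanishes where $v=0$, so $F_j\in\mathrm{Lip}_c(\Omega)$. With $E_j=\{j<\lambda\le j+1\}$, we have almost everywhere
$$v\nabla F_j=\mathbf 1_{E_j}\Big(\frac vd\nabla d+\frac2{n-1}\nabla v\Big).\tag{5}$$
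Apply (2) to $v^2F_j$ and use $\frac2{n-1}\le2$. By Cauchy–Schwarz,
$$T_j-T_{j+1}=\nu(E_j)\le\int v^2d\mu+4\int_{\{\lambda>j\}}v|\nabla v|\,dx\le1+4\sqrt{T_j}.$$
It follows that
$$\sqrt{T_j}\le\sqrt{T_{j+1}}+5.\tag{6}$$
Indeed, this is trivial if $T_j\le1$, and otherwise we divide by $\sqrt{T_j}+\sqrt{T_{j+1}}$.

If $\nu(\Omega)\le1$, take $g=v$. Otherwise, since $\lambda$ is bounded above, there is a largest $j$ with $T_j>1$. By (6), $\sqrt{T_{j-i}}\le6+5i$ for $i\ge0$. Take $g=vF_{j-1}$. Then $\int g^2/d\le T_{j-1}\le121$. By (5), $|\nabla g|\le3|\nabla v|+\mathbf 1_{\{\lambda>j-1\}}v/d$, so $\int d|\nabla g|^2\le(3+11)^2$. This proves the first claim.

Put $\beta=\frac{2s(n-1)}{n-2s}\ge s$. Then $|d^{s-1/2}v|^q\,dx=e^{\beta\lambda}\,d\nu$. Since $g=v$ on $\{\lambda>j\}$ and $T_j>1$,
$$e^{\beta j}\le\int_{\{\lambda>j\}}e^{\beta\lambda}d\nu\le\|d^{s-1/2}g\|_q^q .$$
On the other hand,
$$\int_{\{\lambda\le j\}}e^{\beta\lambda}d\nu\le\sum_{i\ge0}e^{\beta(j-i)}T_{j-i-1}\le e^{\beta j}\sum_{i\ge0}e^{-si}(11+5i)^2 .$$
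These two estimates prove the second claim. ∎

**Proof of Theorem 1 for $s=1$.** Here $h_1=k_1=\frac14$. Write $f=d^{1/2}v$. By (2),
$$\int\Big(|\nabla f|^2-\frac{f^2}{4d^2}\Big)dx=\int d|\nabla v|^2dx+\frac12\int v^2d\mu\ge\frac12H(v).$$
Lemma 4 and Sobolev's inequality give $S_{n,1}\|f\|_q^2\le C\int|\nabla(d^{1/2}g)|^2\le C'H(v)$, with absolute constants. ∎

From here to the end of Section 6, $s<1$. Let $\mathcal W$ be the class of continuous functions $w(x,z)$ with compact support in $\Omega\times[0,1]$ that are Lipschitz on $\Omega\times[\delta,1]$ for every $\delta>0$. Put
$$G(w)=\int_0^1\!\!\int_\Omega z^a\big(d|\nabla_xw|^2+d^{-1}w_z^2\big)dx\,dz,\qquad R(w)=G(w)+\int_0^1\!\!\int_\Omega z^aw^2\,d\mu\,dz.$$

**Lemma 5.** For $w\in\mathcal W$ we have $S_{n,s}\|d^{s-1/2}w(\cdot,0)\|_q^2\le C_sR(w)$.

*Proof.* For $\zeta\in\mathcal W$, apply (3) to $d^{-a/2}(1-y/d)_+\,\zeta(x,y/d)$, extended by zero, and substitute $y=d(x)z$. This gives
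$$S_{n,s}\|d^{s-1/2}\zeta(\cdot,0)\|_q^2\le C_s\Big(G(\zeta)+\int_0^1\!\!\int_\Omega z^a\frac{\zeta^2}d\,dx\,dz\Big).\tag{7}$$
Since $\int_0^1z^aH(w(\cdot,z))\,dz\le R(w)$, there is $z_0\in(0,1)$ such that $v=w(\cdot,z_0)$ satisfies $H(v)\le2R(w)$. By Cauchy–Schwarz,
$$|w(x,z)-v(x)|^2\le\frac1{1-a}\int_0^1r^aw_z(x,r)^2\,dr .$$
So for $\zeta=w-v$ the right side of (7) is at most $C_sR(w)$. The same holds for $\zeta(x,z)=g(x)$, where $g$ is obtained from $v$ by Lemma 4. To finish, note that
$$\|d^{s-1/2}w(\cdot,0)\|_q\le\|d^{s-1/2}(w(\cdot,0)-v)\|_q+C_s\|d^{s-1/2}g\|_q .\qquad∎$$

## 4. Supersolutions on an interval for $s<\frac12$

For $s<\frac12$ the ground state $t^{s-1/2}$ is decreasing, so the term containing $\Delta d$ in the method of [FMT1] has the wrong sign. We compensate with a supersolution that is symmetric about $t=\frac12$.

We treat two cases together: the spectral case **(S)**, with $h=h_s$, and the restricted case **(R)**, with $h=k_s$.

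**Lemma 6.** Let $0<s<\frac12$. In each case there is $\psi\in L^1((1+|t|)^{-1-2s}dt)$, smooth and positive on $(0,1)$, such that $\psi(1-t)=\psi(t)$ and
$$L\psi>h\,t^{-2s}\psi\quad\text{on }(0,\tfrac12].$$
Its extension is positive on $(0,1)\times(0,\infty)$ in case (S), and on $\mathbb R\times(0,\infty)$ in case (R).

*Proof. Case (R).* As in [D, BBZ], take $\psi=(t(1-t))_+^{s-1/2}$. This is the Kelvin transform $|t|^{2s-1}\phi(1/t)$ of $\phi(t)=(t-1)_+^{s-1/2}$. Hence, by (4), on $(0,1)$,
$$L\psi(t)=t^{-1-2s}(L\phi)(1/t)=k_s(t(1-t))^{-2s}\psi(t).$$

*Case (S).* We use the method of images. For $0<\alpha<1$ put
$$\Sigma_\alpha(t)=\lim_{N\to\infty}\sum_{|m|\le N}(-1)^m\operatorname{sgn}(t-m)|t-m|^{-\alpha}.$$
On each side of $t$ the terms alternate and have monotone moduli. So the limit exists off $\mathbb Z$, and the partial sums are bounded by $2\operatorname{dist}(t,\mathbb Z)^{-\alpha}$. They converge in $L^1((1+|t|)^{-1-2s}dt)$ and in $C^\infty_{\rm loc}(0,1)$. The function $\Sigma_\alpha$ is odd and $\Sigma_\alpha(t+1)=-\Sigma_\alpha(t)$, so it is symmetric about $\frac12$.

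Put $p=\frac12-s$ and $r=\frac12+s$. The convergence just noted allows us to apply (4) termwise, so $L\Sigma_p=h_s\Sigma_r$ on $(0,1)$. On this interval $\Sigma_\alpha=t^{-\alpha}+\rho_\alpha$, where
$$\rho_\alpha(t)=\sum_{m\ge1}(-1)^{m-1}\big[(m-t)^{-\alpha}-(m+t)^{-\alpha}\big]=\frac2{\Gamma(\alpha)}\int_0^\infty\frac{\tau^{\alpha-1}\sinh(\tau t)}{e^\tau+1}\,d\tau>0 .\tag{8}$$
Thus $\rho_\alpha(t)/\alpha$ is the mean of the increasing function $\tau\mapsto\frac{2\sinh(\tau t)}{\tau(1+e^{-\tau})}$ under the Gamma distribution of shape $\alpha+1$. These distributions increase stochastically with $\alpha$, so $\rho_r\ge\frac rp\rho_p$.

Next,
$$\frac{\log h_s}{2s}=\log2+\frac1s\int_{3/4-s/2}^{3/4+s/2}\frac{\Gamma'}{\Gamma}$$
is nonincreasing in $s$, because $\Gamma'/\Gamma$ is concave. Since $h_{1/2}=2/\pi$, we get $h_s\ge(2/\pi)^{2s}$. Therefore
$$\Lambda:=\frac{\pi^{2s}}{h_s}\le\Big(\frac{\pi^2}2\Big)^{2s}<e^{4s}\le\frac{1+2s}{1-2s}=\frac rp,\qquad\text{and so}\quad\rho_r>\Lambda\rho_p.\tag{9}$$

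By (8), $\rho_p(t)/t$ is increasing. Hence $\rho_p(t)/\sin\pi t$ is increasing on $(0,\frac12]$. Define
$$t_0=\min\{\tfrac12,\Lambda^{-1/(2s)}\},\qquad\delta=\frac{\rho_p(t_0)}{\sin\pi t_0},\qquad\psi(t)=\Sigma_p(t)-\delta\sin\pi t .$$
The alternating series in (8) gives $\delta\le\rho_p(\frac12)<2^p$. So $\psi>t^{-p}-2^p\ge0$ on $(0,\frac12]$. Using $L\sin\pi t=\pi^{2s}\sin\pi t$, we find
$$h_s^{-1}L\psi-t^{-2s}\psi=(\rho_r-\Lambda\rho_p)+(t^{-2s}-\Lambda)(\delta\sin\pi t-\rho_p).$$
The first term is positive by (9). The two factors in the second term are both nonnegative on $(0,t_0]$ and both nonpositive on $(t_0,\frac12]$.

Finally, $P_y$ is a positive mixture of centred Gaussians. Convolving the odd, $2$-periodic function $\psi$ with a Gaussian gives its Dirichlet heat flow on $(0,1)$, which is positive. So the extension is positive on $(0,1)\times(0,\infty)$. ∎

## 5. A half-strip inequality with a free end

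Fix $\ell>0$ and use the following data.

- Case (S): $I_\ell=(0,\ell)$, $\varphi(t)=\operatorname{sgn}(t)|t|^{s-1/2}$ and $\mathcal Z=\{0\}\times[0,\infty)$.
- Case (R): $I_\ell=(-\infty,\ell)$, $\varphi(t)=t_+^{s-1/2}$ and $\mathcal Z=(-\infty,0]\times\{0\}$.

A function $U(t,y)$ on $\overline{I_\ell}\times[0,\infty)$ is *admissible* if it is Lipschitz, has compact support and vanishes near $\mathcal Z$. It need not vanish at $t=\ell$. Put
$$E_\ell(U)=\int_{I_\ell}\int_0^\infty y^a|\nabla U|^2\,dy\,dt-\kappa_sh\int_0^\ell\frac{U(t,0)^2}{t^{2s}}\,dt.$$

Let $\Phi$ be the extension of $\varphi$. This is the ground state used in [FMT1]. It is homogeneous of degree $-a/2$ and positive on $(\overline{I_\ell}\times[0,\infty))\setminus\mathcal Z$. The function $A(z)=\Phi(1,z)$ is continuous and positive on $[0,1]$, with $A(0)=1$ and $|A'(z)|\le C_sz^{-a}$. To $U$ we associate
$$W(t,z)=\frac{U(t,tz)}{\Phi(t,tz)}=\frac{t^{a/2}U(t,tz)}{A(z)},\qquad0<t\le\ell,\quad 0\le z\le1 .$$

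**Lemma 7.** Let $0<s<1$. There is $\varepsilon=\varepsilon(s)>0$ such that, in both cases, for all $\ell>0$ and all admissible $U$,
$$E_\ell(U)\ge\varepsilon\int_0^\ell\!\!\int_0^1z^a\big(tW_t^2+t^{-1}W_z^2\big)dz\,dt+\varepsilon\int_0^1z^aW(\ell,z)^2dz.\tag{10}$$

*Proof.* All terms are invariant under $U\mapsto\tau^{a/2}U(\tau t,\tau y)$, $\ell\mapsto\ell/\tau$. So take $\ell=\frac12$ and write $E=E_{1/2}(U)$.

Let $\psi$ be either $\varphi$ or the function of Lemma 6, and let $\Psi$ be its extension. We have
$$|\nabla U|^2=\Psi^2|\nabla(U/\Psi)|^2+\nabla\Psi\cdot\nabla(U^2/\Psi).$$
Multiply by $y^a$, integrate by parts over $\{y>\delta\}$, and let $\delta\to0$ using (E3). This gives
$$E=\iint y^a\Psi^2\Big|\nabla\frac U\Psi\Big|^2+\kappa_s\int_0^{1/2}\Big(\frac{L\psi}\psi-\frac h{t^{2s}}\Big)U(t,0)^2dt+\int_0^\infty y^a\Big(\frac{\Psi_t}\Psi U^2\Big)(\tfrac12,y)\,dy.\tag{11}$$

*Step 1: reduction to a boundary estimate.* We have
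$$\Phi_t(t,y)=\int_0^\infty|P_y'(\tau)|\big(\varphi(t+\tau)-\varphi(t-\tau)\big)d\tau .\tag{12}$$
So $\Phi_t(0,1)>0$. By continuity and homogeneity there is $Y=Y(s)\ge1$ with $\Phi_t(\frac12,y)>0$ for $y\ge Y$. Put
$$M=\int_0^Yy^aU(\tfrac12,y)^2dy .$$
For $\psi=\varphi$ the middle term in (11) vanishes by (4). Since $\Phi_t/\Phi$ is bounded on $\{\frac12\}\times[0,Y]$, we obtain
$$\iint y^a\Phi^2|\nabla(U/\Phi)|^2\le E+C_sM .$$
Under the substitution $y=tz$, $0<z<1$, we have
$$tW_t^2+t^{-1}W_z^2\le3t|\nabla(U/\Phi)|^2,\qquad y^a\Phi^2dy=tz^aA(z)^2dz.$$
So both integrals on the right of (10) are at most $C_s(|E|+M)$. It remains to prove $M\le C_sE$.

*Step 2: the boundary estimate.* Let $K=[\frac14,\frac12]\times[0,Y]$.

If $s\ge\frac12$, take $\psi=\varphi$ and $J=\{\frac12\}\times[\frac12,1]$. Then $\Psi_t>0$ for $y>0$ by (12), since $\varphi$ is nondecreasing and nonconstant.

If $s<\frac12$, take $\psi$ from Lemma 6 and $J=[\frac14,\frac12]\times\{0\}$. Then $\Psi_t(\frac12,y)=0$ by symmetry.

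Either way, all three terms in (11) are nonnegative. With $V=U/\Psi$ and $D=\iint_Ky^a|\nabla V|^2$, we get
$$E\ge c_s\Big(D+\int_JV^2\Big).$$
Join $(t,0)$ to $(t,y)$ and then to $(\frac12,y)$ by segments. As $y^a$ and $y^{-a}$ are integrable on $(0,Y)$, Cauchy–Schwarz on the two segments gives
$$\iint_Ky^a\,|V(\tfrac12,y)-V(t,0)|^2\,dt\,dy\le C_sD .\tag{13}$$
It follows that $\int_{1/4}^{1/2}V(t,0)^2dt\le C_sE$. This is immediate for $s<\frac12$. For $s\ge\frac12$, restrict (13) to $y\in[\frac12,1]$. Using (13) again, and the boundedness of $\Psi$ on $K$, we conclude that $M\le C_sE$. ∎

## 6. Proof of Theorem 1 for $s<1$

Decrease $\varepsilon$ so that $\varepsilon\le\min_{[0,1]}A^2$. For $t>0$ define
$$e_U(t)=\int_0^\infty y^a|\nabla U|^2dy-\kappa_sh\frac{U(t,0)^2}{t^{2s}}-\varepsilon\int_0^1z^a\big(tW_t^2+t^{-1}W_z^2\big)dz .$$
For $t<0$, in case (R), keep only the first term. Lemma 7 says that
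$$\mathcal F_\ell(U):=\int_{I_\ell}e_U(t)\,dt\ge\varepsilon\int_0^1z^aW(\ell,z)^2dz.\tag{14}$$

For a smooth, compactly supported $u(x,y)$ and $x\in\Omega$, define
$$w(x,z)=\frac{d(x)^{a/2}\,u(x,d(x)z)}{A(z)},$$
$$e(x)=\int_0^\infty y^a|\nabla u|^2dy-\kappa_sh\frac{u(x,0)^2}{d^{2s}}-\varepsilon\int_0^1z^a\big(d|\nabla_xw|^2+d^{-1}w_z^2\big)dz .$$
Suppose $d$ is differentiable at $x$. Put $\xi=\nabla d(x)$ and $U^x(t,y)=u(x+(t-d(x))\xi,y)$. We claim that
$$e_{U^x}(d(x))\le e(x).\tag{15}$$
The function associated with $U^x$ is $W(t,z)=w(x+(t-d(x))\xi,z)$. So the two sides of (15) differ only by terms containing $\nabla^\perp$, the part of $\nabla_x$ orthogonal to $\xi$. Since $\nabla^\perp d(x)=0$,
$$\varepsilon\int_0^1z^ad\,|\nabla^\perp w|^2dz=\varepsilon\int_0^{d}y^a\frac{|\nabla^\perp u|^2}{A(y/d)^2}\,dy\le\int_0^\infty y^a|\nabla^\perp u|^2dy .$$
This proves (15).

In both cases we shall prove
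$$\mathcal D(u)-\kappa_sh\int_\Omega\frac{u(x,0)^2}{d^{2s}}dx\ge\varepsilon R(w).\tag{16}$$
Since $d^{s-1/2}w(\cdot,0)=u(\cdot,0)$, Lemma 5 then supplies the Sobolev term.

### Parts (a) and (b)

We are in case (S), with $u\in C_c^\infty(\Omega\times\mathbb R)$, so $w\in\mathcal W$. For a compactly supported Lipschitz function $g$ on $[0,\infty)$, define the value function
$$B_\ell(g)=\inf\{\mathcal F_\ell(U):\ U\text{ admissible},\ U(\ell,\cdot)=g\}.$$
Put $b(x)=B_{d(x)}(u(x,\cdot))$. By (14),
$$b(x)\ge\varepsilon\int_0^1z^aw(x,z)^2dz .\tag{17}$$

*The function $b$ belongs to $\mathrm{Lip}_c(\Omega)$.* The quadratic form $\mathcal F_1$ is nonnegative, so $\sqrt{B_1}$ is a quotient seminorm. The competitor $(2t-1)_+g(y)$ gives
$$B_1(g)\le C\|g\|_*^2,\qquad\|g\|_*^2:=\int_0^\infty y^a(g^2+g'^2)\,dy.$$
By scaling, $b(x)=B_1(g_x)$, where $g_x(y)=d(x)^{a/2}u(x,d(x)y)$. The map $x\mapsto g_x$ vanishes outside a compact subset of $\Omega$. It is Lipschitz for $\|\cdot\|_*$, because $u$ is smooth and $d$ is Lipschitz. Hence $\sqrt b$ and $b$ belong to $\mathrm{Lip}_c(\Omega)$.

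*We have $\nabla d\cdot\nabla b\le e$ almost everywhere.* Let $b$ and $d$ be differentiable at $x$. Put $\ell=d(x)$ and $\xi=\nabla d(x)$, and let $0<\tau<\ell$. Since $d(x-\tau\xi)=\ell-\tau$, any competitor for $b(x-\tau\xi)$, continued by $U^x$ on $\ell-\tau\le t\le\ell$, is a competitor for $b(x)$. Thus
$$b(x)-b(x-\tau\xi)\le\int_{\ell-\tau}^\ell e_{U^x}(t)\,dt .$$
The integrand is continuous because $U^x$ is smooth. Divide by $\tau$, let $\tau\to0$ and use (15).

Now (2), (17) and $\mu\ge0$ give
$$\int_\Omega e\,dx\ge\int_\Omega\nabla d\cdot\nabla b\,dx=\int_\Omega b\,d\mu\ge\varepsilon\int_0^1\!\!\int_\Omega z^aw^2\,d\mu\,dz .$$
This is (16). Part (a) follows, and (E2) gives (b).

### Part (c)

We are in case (R). There is a bounded open convex polytope $P$ with $\operatorname{supp}f\subset P\subset\Omega$, and its distance function is at most $d$. So we may assume that $\Omega$ is such a polytope.

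In (E1) we may restrict to extensions $u$ that equal $f(x)$ for small $y\ge0$. Indeed, interpolating between $f$ and $u$ in $\delta<y<2\delta$ keeps the gradient bounded, and so changes $\mathcal D(u)$ by $O(\delta^{1+a})$. For such $u$ we have $w\in\mathcal W$.

Let $x'$ lie in the relative interior of a facet with inner unit normal $\xi$. Put $\ell(x')=\sup\{t:d(x'+t\xi)=t\}$. By convexity, the half-lines $\{x'+t\xi:t<\ell(x')\}$ are pairwise disjoint. They cover almost all of $\Omega$, and $dx=dt\,dx'$ on their union. By (2),
$$\int_\Omega g\,d\mu=\int_{\partial\Omega}g(x'+\ell(x')\xi)\,dx'\qquad\text{for }g\in\mathrm{Lip}_c(\Omega).$$
Apply (14) to $U(t,y)=u(x'+t\xi,y)$ with $\ell=\ell(x')$, integrate in $x'$, and use (15). We obtain
$$\int_{\mathbb R^n\setminus\Omega}\int_0^\infty y^a|\nabla u|^2dy\,dx+\int_\Omega e\,dx\ge\varepsilon\int_0^1\!\!\int_\Omega z^aw^2\,d\mu\,dz .$$
This is (16). Lemma 5 and the infimum over $u$ give (c). ∎

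## 7. Proof of Proposition 2

Any compactly supported near-optimizer of the sharp Sobolev inequality, or of (3), can be translated and rescaled so that its support in $x$ lies in $\Omega$. Together with (E2), this proves the claim about $\gamma_s$.

For the Hardy constants, choose a point of $\Omega$ and a nearest boundary point. Take coordinates in which these are $re_n$ and $0$. The functions $d_\delta(x)=d(\delta x)/\delta$, $0<\delta<r$, are $1$-Lipschitz and satisfy
$$d_\delta(e_n)=1,\qquad d_\delta(x)\ge\frac{r-|\delta x-re_n|}{\delta}\longrightarrow x_n\quad(\delta\to0).$$
Every subsequential limit is superharmonic on $\mathbb R^n_+$, is at least $x_n$, and equals $x_n$ at $e_n$. By the strong minimum principle, $d_\delta\to x_n$ locally uniformly in $\mathbb R^n_+$.

By rescaling test functions, a Hardy inequality of the form (a) or (c) on $\Omega$ therefore implies the same inequality on $\mathbb R^n_+$, with the same constant. There $h_s$ and $k_s$ are optimal, by [FMT1, Theorems 1.2 and 1.6] for $s<1$ and classically for $s=1$. For $s<1$, optimality in (b) follows from that in (a) by (E2). ∎

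## 8. Proof of Theorem 3

**The half-space.** Let $T$ be the Friedrichs extension of $-\Delta-\frac1{4x_n^2}$ on $\mathbb R^n_+$. In the variable $x_n$ it is unitarily equivalent to the radial Laplacian of $\mathbb R^2$. So its heat kernel at $(x,\tilde x)$ and time $\tau$ is the Euclidean heat kernel multiplied by
$$\sqrt{2\pi z}\,e^{-z}I_0(z),\qquad z=\frac{x_n\tilde x_n}{2\tau},$$
where $I_0$ is the modified Bessel function. This factor is bounded by an absolute constant $C_0$.

Let $1<k<n/2$ and $\delta>0$. The kernel of $(T+\delta)^{-k}$ is then at most $C_0$ times that of $(-\Delta)^{-k}$. Lieb's sharp inequality, with the constant (1), holds for all orders $k<n/2$. Hence
$$\|(T+\delta)^{-k/2}\|^2_{L^2\to L^{2n/(n-2k)}}\le C_0/S_{n,k}.$$
The imaginary powers of $T+\delta$ are unitary on $L^2$, so Stein's interpolation theorem gives
$$\|(T+\delta)^{-1/2}\|^2_{L^2\to L^{2n/(n-2)}}\le(C_0/S_{n,k})^{1/k}.$$
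Letting $\delta\to0$ yields $\sigma(\mathbb R^n_+)\ge(S_{n,k}/C_0)^{1/k}$. By (1), $\liminf_n\sigma(\mathbb R^n_+)/S_{n,1}\ge C_0^{-1/k}$ for every $k>1$. The ratio is at most $1$, so it tends to $1$.

**The polyhedra.** We construct a polyhedron in which, at most points of a thin shell inside the unit sphere, $d$ is about half the distance to that sphere.

Let $\theta_1,\theta_2,\dots$ be independent and uniform on $\mathbb S^{n-1}$. Put $p_n(r)=\mathbb P(\theta_1\cdot e_n>r)$ and $N=\lceil1/p_n(\frac12)\rceil$, and define
$$\delta(x)=\tfrac12-\max_{i\le N}x\cdot\theta_i,\qquad P=\{\delta>0\}.$$
The distance function of $P$ equals $\delta$ in $P$.

The density of $\theta_1\cdot e_n$ is proportional to $(1-r^2)^{(n-3)/2}$. Hence $p_n(\frac12+\frac rn)/p_n(\frac12)\to e^{-2r/3}$ locally uniformly in $r$. For $|x|=1-t/n$ with $t$ fixed, it follows that
$$\mathbb P\big(n\delta(x)\ge r\big)=\Big(1-p_n\Big(\frac{1/2-r/n}{1-t/n}\Big)\Big)^N\longrightarrow\exp\big(-e^{-\frac23(t/2-r)}\big).$$
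So $n\delta(x)$ converges in law to $\frac t2-Z$, where $\mathbb P(Z\le r)=\exp(-e^{-2r/3})$.

The one-dimensional Hardy constant is $\frac14<1$, so there is $\eta_0\in C_c^\infty(1,\infty)$ with $\int\eta_0'^2<\int\eta_0^2/t^2$. Let $\eta(t)=\eta_0(t/M)$, with $M$ large. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $n$, the function
$$f(x)=|x|^{-(n-1)/2}\,\eta\big(n(1-|x|)\big)\,\chi\big(n\delta(x)\big)$$
is Lipschitz with compact support in $P\cap B$, where $B$ is the unit ball.

Use polar coordinates, $|\nabla\delta|\le1$ and dominated convergence. We obtain
$$\limsup_{n}\frac{\mathbb E\int|\nabla f|^2}{n^2|B|}\le\int\mathbb E\Big(\big|\eta'+\tfrac\eta2\big|+\big|\eta\,\chi'(\tfrac t2-Z)\big|\Big)^2dt=\frac14\int\eta^2+\frac1M\int\eta_0'^2+o(M^{-1}),$$
$$\lim_n\frac{\mathbb E\int f^2/(4\delta^2)}{n^2|B|}=\int\eta^2\,\mathbb E\frac{\chi(\frac t2-Z)^2}{(t-2Z)^2}\,dt\ge\frac1M\int\frac{\eta_0^2}{t^2}+o(M^{-1}),$$
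$$\lim_n\frac{\mathbb E\int f^2}{|B|}=\int\eta^2\,\mathbb E\,\chi(\tfrac t2-Z)^2\,dt=\int\eta^2+o(M^{-1}).$$
The error terms refer to $M\to\infty$. In the first and third lines we used $\mathbb P(Z>\frac M2-2)\le Ce^{-M/3}$. In the second we rescaled $t$ by $M$ and used Fatou's lemma.

By the choice of $\eta_0$, we can fix $M$ large and then $\varepsilon_0\in(0,1)$ small so that, for all large $n$,
$$\mathbb E\int\Big(|\nabla f|^2-\frac{f^2}{4\delta^2}-(1-\varepsilon_0)\frac{n^2}4f^2\Big)dx<0 .$$
Choose a realization $P_n$ for which the integral is negative. Hölder's inequality gives $\|f\|_2^2\le|B|^{2/n}\|f\|_{2n/(n-2)}^2$. Hence
$$\sigma(P_n)\le(1-\varepsilon_0)\frac{n^2}4|B|^{2/n}\sim(1-\varepsilon_0)\frac{\pi en}2\sim(1-\varepsilon_0)S_{n,1}.\qquad∎$$
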